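# The universal strong law for the Nadaraya–Watson estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does the Nadaraya–Watson estimator converge almost surely at almost every point, for every design distribution and every integrable response? For the standard bandwidths $n^{-\gamma}$ we show that it does not, and that the sharp moment condition is $E|Y|\log\log(|Y|+e^e)<\infty$. For compactly supported kernels and a wide class of bandwidths we give a necessary and sufficient series test. We also give bandwidths for which integrability does suffice. Finally, for compactly supported kernels we prove strong universal $L^p$ consistency assuming only $h_n\to0$ and $nh_n^d\to\infty$.

## 1. The problem and the results

Let $(X,Y),(X_1,Y_1),\dots$ be i.i.d. in $\mathbb R^d\times\mathbb R$ with $E|Y|<\infty$. Let $\mu$ be the law of $X$ and $m(x)=E[Y\mid X=x]$. The Nadaraya–Watson estimator is
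$$m_n(x)=\frac1{D_n(x)}\sum_{i=1}^nY_iK\Big(\frac{X_i-x}{h_n}\Big),\qquad D_n(x)=\sum_{i=1}^nK\Big(\frac{X_i-x}{h_n}\Big),$$
with $0/0=0$.

Throughout, $K(v)=H(|v|)$, where $H:[0,\infty)\to[0,1]$ is nonincreasing and left-continuous. We assume that $\beta:=H(\rho)>0$ for some $\rho\in(0,1]$, and that $H(t)=O(e^{-t^\alpha})$ for some $\alpha>0$. This includes the window, Epanechnikov and Gaussian kernels.

The *universal strong law for conditional expectations*, also called *strong universal pointwise consistency*, asserts that
$$m_n(x)\to m(x)\quad\text{almost surely, for $\mu$-almost every }x,\tag{1}$$
whenever $E|Y|<\infty$. Kozek, Leslie and Schuster [9] studied the problem of finding the minimal assumptions for (1); see also [7, Chapter 25].

### Previous results

*Pointwise convergence.* For arbitrary $\mu$, convergence in probability holds for integrable $Y$, and (1) holds for bounded $Y$ if $h_n\to0$ and $nh_n^d/\log n\to\infty$ (Devroye [2]; Greblicki, Krzyżak and Pawlak [6]). For unbounded $Y$, Stute [13] and Kozek, Leslie and Schuster [9] obtained (1) under additional moment or design assumptions.

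Under integrability alone, the universal law is known for other estimators: truncated and otherwise modified ones (Algoet and Györfi [1]), recursive ones (Walk [14]), and nearest neighbours (Walk [17]). To my knowledge, for $m_n$ itself it was neither proved for any bandwidth sequence nor disproved for the standard ones.

*Integrated convergence.* The conditions $h_n\to0$ and $nh_n^d\to\infty$ give weak universal consistency [5], and strong consistency for bounded $Y$ [4]. Strong universal consistency is known for nearest neighbours [3]. For kernels it was obtained by Walk [15, 16] and by Hansmann, Kohler and Walk [8], with further conditions on the bandwidth sequence or a modified denominator.

These results for unbounded $Y$ are summarized without their exact hypotheses. No proof below depends on them.

### New results

Let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing. Say that **SL($\psi$) holds** if (1) holds for every distribution with $E|Y|\psi(|Y|)<\infty$. The universal strong law is SL(1).

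Say that **SL($\psi$) fails totally** if there are a compactly supported $\mu$ and a noiseless response $Y=m(X)\ge0$, with $EY\psi(Y)<\infty$, such that
$$\limsup_n m_n(x)=\infty\quad\text{almost surely, for $\mu$-almost every }x.\tag{2}$$

**Theorem 1 (sharp moment condition).** *Let $h_n=h_1n^{-\gamma}$ with $0<\gamma<1/d$. Then SL($\psi$) holds if*
$$\liminf_{t\to\infty}\frac{\psi(t)}{\log\log t}>0,$$
*and fails totally otherwise. In particular, the universal strong law is false for these bandwidths.*

For more general bandwidths, assume that for some $C_0$ and some $\gamma\in(0,1/d)$,
$$h_n\downarrow0,\qquad h_n\le C_0(n'/n)^\gamma h_{n'}\quad(n\le n').\tag{H}$$
Put $N_s=\min\{n:h_n\le2^{-s}\}$ for integers $s\ge0$. We also use the regularity condition
$$\sup_{t\ge0}\psi(t^2)/\psi(t)<\infty.\tag{R}$$

**Theorem 2 (exact test).** *Let $K$ have compact support, and assume (H) and (R). Then SL($\psi$) holds if*
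$$\sum_{\substack{0\le s<t\\ t-s\ge\kappa\psi(N_t)}}\frac{N_s}{N_t}<\infty\quad\text{for some }\kappa>0,\tag{T}$$
*and fails totally otherwise. In particular, the universal strong law holds if and only if $\sum_sN_s/N_{s+g}<\infty$ for some integer $g\ge1$.*

For example, let $h_n=n^{-1/(\log\log n)^\eta}$ for large $n$, where $\eta>0$. Then $\log(N_{s+1}/N_s)\sim(\log2)(\log s)^\eta$. So the universal strong law holds exactly when $\eta\ge1$.

Outside the class (H), the law can be restored by changing $n^{-\gamma}$ by less than a logarithmic factor.

**Theorem 3.** *Let $K$ have compact support and $0<\gamma<1/d$. If $h_n=(s!)^{-\gamma}$ for $s!\le n<(s+1)!$, then the universal strong law holds.*

**Theorem 4 (integrated error).** *Let $K$ have compact support, and let $(h_n)$ be any positive sequence with $h_n\to0$ and $nh_n^d\to\infty$. If $1\le p<\infty$ and $E|Y|^p<\infty$, then $\int|m_n-m|^p\,d\mu\to0$ almost surely.*

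### Method

The starting point is an idea of Maumy and Varron [11], who build on work of Deheuvels and Mason. They replace the local sum of responses by a compound Poisson sum, prove upper bounds along blocks of sample sizes, and prove lower bounds from independent blocks. Under exponential moments, they deduce that $m_n$ is not strongly consistent when a window contains about $\log\log n$ points.

We use this scheme in a different regime. Our windows contain polynomially many points, and the rare Poisson events are responses as large as the window count. The new issue is to determine at how many spatial scales the count can stay at the same size. That number is the required factor $\psi$.

## 2. Preliminaries

We write $B(x,r)$ for the closed Euclidean ball, and take $x$ in the support of $\mu$. Constants $c,C>0$ may change from line to line. The variable $Z\ge0$ is an integrable function of $Y$, and $Z_i$ is the same function of $Y_i$.

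### Geometric facts

We use three standard facts.

**(G1)** For $0<r\le R$ and every $u\in\mathbb R^d$,
$$\int_{B(u,R)}\frac{\mu(dx)}{\mu(B(x,r))}\le C(R/r)^d,\qquad \int\frac{\mu(B(x,R))}{\mu(B(x,r))}\,\mu(dx)\le C(R/r)^d.$$
For the first bound, cover $B(u,R)$ by $C(R/r)^d$ sets of diameter at most $r$. Each contributes at most 1. Integrating in $\mu(du)$ gives the second.

**(G2)** For $\mu$-a.e. $x$, $\inf_{0<r\le1}r^{-d}\mu(B(x,r))>0$. If $f\in L^1(\mu)$, then for $\mu$-a.e. $x$ the $\mu$-average of $|f-f(x)|$ over $B(x,r)$ tends to 0 as $r\to0$. This is Besicovitch differentiation; see [2].

**(G3)** For all $u$ and $a>0$, $\mu\{x:\mu(B(x,|x-u|))\le a\}\le C_da$. This is a form of Stone's cone lemma [7, Lemma 6.2].

### From kernels to windows

Let $m_n^Z$ be the estimator with responses $Z_i$. Let $\bar Z_n(x,r)$ be the average of the $Z_i$ with $i\le n$ and $X_i\in B(x,r)$, or 0 if there are none.

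For $R\ge\rho$, the function $\min(K,\beta)1_{B(0,R)}$ is a positive mixture of indicators of closed balls centred at 0 with radii in $[\rho,R]$. It lies between $\beta K1_{B(0,R)}$ and $K$. Therefore
$$m_n^Z(x)\le\frac1\beta\sup_{\rho h_n\le r\le Rh_n}\bar Z_n(x,r)+\frac{H(R)}{D_n(x)}\sum_{i\le n}Z_i.\tag{3}$$
The last term is absent if $H(R)=0$.

### Compound Poisson comparison

Let $T_1<T_2<\cdots$ be the arrival times of a unit-rate Poisson process independent of the sample. The points $(T_i,X_i,Z_i)$ form a Poisson process. Put
$$S_k(U)=\sum_{T_i\le2^{k+2}}Z_i1_U(X_i),\qquad Q_k(U)=\sum_{T_i\le2^{k-1}}1_U(X_i).$$
Since $T_n/n\to1$, almost surely the following holds for all large $k$, all $2^k\le n<2^{k+1}$, and all sets $U$:
$$\sum_{i\le n}Z_i1_U(X_i)\le S_k(U),\qquad \sum_{i\le n}1_U(X_i)\ge Q_k(U).\tag{4}$$

A ball has *class* $l\in\{0,1,\dots\}$ if its mass lies in $[2^{-l},2^{1-l})$. Let $U_l(x)$ be the union of the balls centred at $x$ of mass less than $2^{1-l}$. Let $V_l(x)$ be the intersection of those of mass at least $2^{-l}$. Every ball of class $l$ centred at $x$ contains $V_l(x)$ and is contained in $U_l(x)$. Moreover,
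$$\mu(V_l(x))\ge2^{-l},\qquad\mu(U_l(x))\le2^{1-l}.$$

We always write $j=k-l$, and define
$$A_{k,l}(x)=\{Q_k(V_l(x))\le2^{j-2}\},\qquad \phi_j(z)=\min(2^j,z^22^{-j}).$$
A Poisson variable of mean $\lambda$ is at most $\lambda/2$ with probability at most $e^{-\lambda/8}$. Hence
$$P(A_{k,l}(x))\le\pi_j:=\exp(-2^{j-4}).\tag{5}$$
Also, for $0<\delta<1$ and Borel $U$,
$$P\big(S_k(U)>ES_k(U)+\delta2^j\big)\le4\delta^{-2}\,2^lE[1_U(X)\phi_j(Z)].\tag{6}$$
To see this, bound the probability of a jump larger than $2^j$ by $2^{k+2}P(X\in U,Z>2^j)$. Then apply Chebyshev's inequality to the sum of the other jumps, whose variance is $2^{k+2}E[Z^2;X\in U,Z\le2^j]$.

### Consequences of (R) and (H)

Under (R), $\psi$ grows at most like a power of the logarithm, and $\psi(at^b)\le C_{a,b}\psi(t)$ for fixed $a,b\ge1$. For $v\ge1$,
$$\psi(vz)\le\psi(\max(v,z)^2)\le C\psi(v)\psi(z)\le C\sqrt v\,\psi(z).$$
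Summing separately over $2^j\le z$ and $2^j>z$ gives
$$\sum_{j\in\mathbb Z}\psi(2^j)\phi_j(z)\le Cz\psi(z).\tag{7}$$

Under (H), $h_{n-1}\le2C_0h_n$ for $n\ge2$. This gives the first assertion below, for some $c_0>0$. The second then follows from (H):
$$c_02^{-s}\le h_{N_s}\le2^{-s},\qquad N_s/N_t\le C2^{-(t-s)/\gamma}\quad(s\le t).\tag{8}$$

For integers $v\ge1$, put
$$\Delta_v(\kappa)=\sum_{t\ge v:\ \kappa\psi(N_t)\le v}N_{t-v}/N_t.$$
The series in (T) equals $\sum_v\Delta_v(\kappa)$.

**Lemma 5.** *Assume (H), and suppose $\sup_v\Delta_v(\kappa)<\infty$ for some $\kappa>0$. Then for every $\varepsilon\in(0,1]$ there is $\kappa'$ such that*
$$\sum_{t-s\ge\kappa'\psi(N_t)}(N_s/N_t)^\varepsilon<\infty.$$

*Proof.* Let $g=\lceil1/\varepsilon\rceil$ and $\kappa'=(g+1)(\kappa+1)$. For a pair in the sum, $v=\lfloor(t-s)/(g+1)\rfloor$ satisfies $v\ge\kappa\psi(N_t)$. By (8),
$$\frac{N_s}{N_t}\le C2^{-v}\prod_{i=0}^{g-1}\frac{N_{t-(i+1)v}}{N_{t-iv}}.$$
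The factors are at most 1 and $g\varepsilon\ge1$. So the $\varepsilon$-th power of the product is at most the sum of its factors. For fixed $t-s$, summing $(N_s/N_t)^\varepsilon$ over $t$ therefore gives at most $Cg2^{-\varepsilon v}\Delta_v(\kappa)$. This is summable over $t-s$. ∎

## 3. An upper bound for window averages

**Proposition 6.** *Assume (R). Let $\theta,\varepsilon\in(0,1)$ and $\kappa>0$. For $s\ge s_0$, let $r_s\downarrow0$ and $1\le n_s^-\le n_s^+<\infty$ satisfy*
$$n_s^-r_s^d\ge c\,(n_s^-)^\varepsilon,\tag{9}$$
$$\sum_{t-s\ge\kappa\psi(n_t^-)}\Big(\frac{r_s}{r_t}\Big)^d\frac{n_s^+}{n_t^-}<\infty.\tag{10}$$
*Put $\mathcal R_s=\{(n,r):n_s^-\le n\le n_s^+,\ \theta r_s<r\le r_s\}$. If $EZ\psi(Z)<\infty$, then for $\mu$-a.e. $x$, almost surely,*
$$\limsup_{s\to\infty}\ \sup_{(n,r)\in\mathcal R_s}\bar Z_n(x,r)\le32\,E[Z\mid X=x].$$

*Proof.* We may assume $r_s\le1$. Note that (9) implies $n_s^-\to\infty$.

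**Step 1: good points.** For $s<t$, let
$$\mathcal B_{s,t}=\{x:\ n_t^-\mu(B(x,\theta r_t))\le4n_s^+\mu(B(x,3r_s))\}.$$
By (G1) and Markov's inequality, $\mu(\mathcal B_{s,t})\le C(r_s/r_t)^dn_s^+/n_t^-$.

For an integer $q\ge\max(s_0,1)$, let $G_q$ be the set of $x$ such that

- $\mu(B(x,r))\ge r^d/q$ for all $0<r\le1$;
- $x\notin\mathcal B_{s,t}$ whenever $s\ge q$ and $t-s\ge\kappa\psi(n_t^-)$.

By (G2), (10) and Borel–Cantelli, $\mu(\bigcup_qG_q)=1$. Fix $q$, write $G=G_q$, and consider only $s\ge q$. Constants may depend on $q$.

Call $(s,k,l)$ *active at $x$* if some $(n,r)\in\mathcal R_s$ has $2^k\le n<2^{k+1}$ and $B(x,r)$ of class $l$. This is a Borel condition on $x$, since by right-continuity it suffices to consider rational $r$ and $r=r_s$. For such a pair $(n,r)$,
$$2^j\le n\mu(B(x,r))<2^{j+2}.\tag{11}$$
If $x\in G$, then (9) gives $n\mu(B(x,r))\ge cn(n_s^-)^{\varepsilon-1}\ge cn^\varepsilon$. Thus
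$$2^j\ge c2^{\varepsilon k},\qquad\psi(n_s^-)\le C\psi(2^j).\tag{12}$$

**Step 2: an overlap bound.** Write $U_{s,l}(x)=U_l(x)\cap B(x,r_s)$. For $j\in\mathbb Z$ and $u\in\mathbb R^d$, define
$$\Gamma_{j,s}(u)=\int_G\sum_l2^l\,1\{(s,j+l,l)\text{ is active at }x,\ u\in U_{s,l}(x)\}\,\mu(dx).$$
We claim that
$$\sum_s\Gamma_{j,s}(u)\le C\psi(2^j).\tag{13}$$

Every $l$ in the integrand satisfies $2^l<2/\mu(B(x,\theta r_s))$. So the integrand is at most $4/\mu(B(x,\theta r_s))$, and it vanishes outside $B(u,r_s)$. By (G1), $\Gamma_{j,s}(u)\le C$.

Suppose that $\Gamma_{j,s}(u)$ and $\Gamma_{j,t}(u)$ are both positive, with $s<t$. Then there are $x,x'\in G$, $(n,r)\in\mathcal R_s$ and $(n',r')\in\mathcal R_t$ that satisfy (11) with the same $j$, and with $|x-u|\le r_s$ and $|x'-u|\le r_t$. Since $B(x,r)\subset B(x',3r_s)$,
$$n_t^-\mu(B(x',\theta r_t))<2^{j+2}\le4n\mu(B(x,r))\le4n_s^+\mu(B(x',3r_s)).$$
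Hence $x'\in\mathcal B_{s,t}$. As $x'\in G$, this forces $t-s<\kappa\psi(n_t^-)$, which is at most $C\psi(2^j)$ by (12). So at most $C\psi(2^j)$ terms in (13) are nonzero, and (13) follows.

**Step 3: Borel–Cantelli.** By Tonelli's theorem, (13) and (7),
$$\int_G\ \sum_{(s,k,l)\text{ active at }x}2^lE\big[1_{U_{s,l}(x)}(X)\phi_{k-l}(Z)\big]\,\mu(dx)
=\sum_jE\Big[\phi_j(Z)\sum_s\Gamma_{j,s}(X)\Big]\le C\,EZ\psi(Z).$$
Fix $x\in G$ at which the integrand is finite and (G2) holds for $z=E[Z\mid X=\cdot]$. Fix $\delta\in(0,1)$. By (6), almost surely all but finitely many active triples satisfy
$$S_k(U_{s,l}(x))\le2^{k+2}\int_{U_{s,l}(x)}z\,d\mu+\delta2^j.$$
The sum of $\pi_j$ over pairs $(k,j)$ with $k\ge0$ and $2^j\ge c2^{\varepsilon k}$ is finite. So by (5) and (12), almost surely $Q_k(V_l(x))>2^{j-2}$ for all active triples with $s$ large.

The set $U_{s,l}(x)$ is an increasing union of balls centred at $x$ of radius at most $r_s$. Hence
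$$\int_{U_{s,l}(x)}z\,d\mu\le2^{1-l}(z(x)+o(1))$$
as $s\to\infty$, uniformly in $l$. Now (4) gives
$$\sup_{(n,r)\in\mathcal R_s}\bar Z_n(x,r)\le32z(x)+4\delta+o(1).$$
Let $\delta\to0$ along a sequence. ∎

## 4. Convergence in Theorems 1–3

Put $\varepsilon=1-\gamma d$. In all three theorems, $nh_n^d\ge cn^\varepsilon$.

**Bounded responses.** This case is known [6], and we recall the argument. Put $K_n=K((X-x)/h_n)$. By (G2), for a.e. $x$ we have $EK_n\ge c(x)h_n^d$ for large $n$. Bernstein's inequality and Borel–Cantelli give, almost surely,
$$D_n(x)\sim nEK_n\to\infty,\qquad m_n(x)-\frac{E[YK_n]}{EK_n}\to0.$$
On $B(x,\delta)$, the kernel is a mixture of indicators of balls centred at $x$. Outside this ball it is at most $H(\delta/h_n)=o(h_n^d)$. So (G2) gives $E[YK_n]/EK_n\to m(x)$.

**Reduction.** It suffices to prove that $EZ\psi(Z)<\infty$ implies
$$\limsup_nm_n^Z(x)\le\frac{32}\beta E[Z\mid X=x]\quad\text{a.s., for $\mu$-a.e. }x.\tag{14}$$
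Indeed, apply the bounded case to $Y1\{|Y|\le M\}$ and (14) to $|Y|1\{|Y|>M\}$. This gives
$$\limsup_n|m_n(x)-m(x)|\le(1+32/\beta)\,E\big[|Y|1\{|Y|>M\}\mid X=x\big].$$
The right side tends to 0 for a.e. $x$ as $M\to\infty$ through the integers.

In each case below, (14) follows from (3) and Proposition 6.

**Theorem 1.** We may take $\psi(t)=\log\log(t+e^e)$, which satisfies (R). Use (3) with $R=R_n=(2\log n)^{1/\alpha}$. Its last term tends to 0 almost surely, because $H(R_n)=O(n^{-2})$ and $D_n(x)\to\infty$.

Take $r_s=2^{-s}$ and $\theta=1/2$. If $s$ is large and $[\rho h_n,R_nh_n]$ meets $(r_s/2,r_s]$, then
$$n_s^-:=c2^{s/\gamma}\le n\le Cs^{1/(\alpha\gamma)}2^{s/\gamma}=:n_s^+.$$
Condition (9) holds. The terms of (10) are at most $Ct^{1/(\alpha\gamma)}2^{-(1/\gamma-d)(t-s)}$. Since $\psi(n_t^-)\sim\log t$, condition (10) holds for large $\kappa$.

**Theorem 2.** Fix $R\ge1$ with $H(R)=0$. Take
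$$r_s=R2^{-s},\qquad\theta=\rho/(2R),\qquad n_s^-=N_s,\qquad n_s^+=N_{s+1}.$$
For $N_s\le n<N_{s+1}$, we have $[\rho h_n,Rh_n]\subset(\theta r_s,r_s]$. By (8), condition (9) holds, and the terms of (10) are at most $C(N_{s+1}/N_t)^\varepsilon$. So (T) and Lemma 5 give (10), with $\kappa'+1$ in place of $\kappa$.

The stated form of (T) for $\psi\equiv1$ also follows from (8), since $\sum_{t\ge s+g}N_s/N_t\le CN_s/N_{s+g}$.

**Theorem 3.** With the same $R$ and $\theta$, take $r_s=R(s!)^{-\gamma}$, $n_s^-=s!$ and $n_s^+=(s+1)!$ for $s\ge1$. Condition (9) holds. The terms of (10) are
$$(s+1)(s!/t!)^\varepsilon\le(s+1)^{1-\varepsilon(t-s)}.$$
Thus (10) holds for $\psi\equiv1$ and $\kappa>2/\varepsilon$. ∎

## 5. Divergence in Theorems 1 and 2

We construct a Cantor measure for which the expected window count stays constant along runs of zero digits. A large response placed at the end of a run then affects the estimator at every scale of the run. The mechanism is analogous to the one in Stein's $L\log L$ theorem [12].

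**Proposition 7.** *Assume (H). Assume also that $K$ has compact support or that $\sup_sN_{s+1}/N_s<\infty$. Let $\psi\ge1$ be nondecreasing, and suppose that (T) fails. Then (2) holds for some compactly supported $\mu$ and some $Y=f(X)\ge0$ with $EY\psi(\sqrt Y)<\infty$.*

*Proof.* **Step 1: the design.** Choose an integer $b\ge2$, and put $n_i=N_{bi}$ and $p_i=n_{i-1}/n_i$. By (8), we can take $b$ so large that $p_i\le1/4$ for all $i\ge1$, and $2^{1-b/2}\le\rho c_0$. If $K$ has compact support, we also require $H(2^{b/2-1})=0$.

Let $\xi_1,\xi_2,\dots\in\{0,1\}$ be independent, with $P(\xi_i=0)=p_i$. For a unit vector $e$, let
$$X=2^{b/2}\sum_{i\ge1}\xi_i2^{-bi}\,e.$$
Each point of the support has a unique digit sequence. Let $J_i(x)$ be the cylinder of points sharing the first $i$ digits of $x$, and put
$$a_i(x)=n_i\mu(J_i(x)).$$
If the $i$-th digit of $x$ is 0, then $a_i(x)=a_{i-1}(x)$. Otherwise $a_i(x)\ge3a_{i-1}(x)$. In particular, $1\le a_i\le n_i$.

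The diameter of $J_i(x)$ is at most $2^{1-b/2}2^{-bi}\le\rho h_{n_i}$. Hence
$$K((y-x)/h_{n_i})\ge\beta\qquad(y\in J_i(x)).\tag{15}$$
If $y$ first differs from $x$ at digit $i-\nu$, where $0\le\nu<i$, then $|y-x|\ge2^{b/2-1+b\nu}h_{n_i}$. Therefore
$$EK\Big(\frac{X-x}{h_{n_i}}\Big)\le\mu(J_i(x))+\sum_{\nu=0}^{i-1}H(2^{b/2-1+b\nu})\,\mu(J_{i-\nu-1}(x))\le C\mu(J_i(x)).$$
In the compactly supported case the sum vanishes. In the other case $p_*=\inf_ip_i>0$, so $\mu(J_{i-\nu-1}(x))\le p_*^{-\nu-1}\mu(J_i(x))$, and the decay of $H$ gives the bound.

Thus $D_{n_i}(x)$ has mean and variance at most $Ca_i(x)$. Also $\int a_i^{-1}d\mu=2^i/n_i\le2^{-i}$, so $\sum_i1/a_i(x)<\infty$ for a.e. $x$. By Chebyshev's inequality and Borel–Cantelli, for a.e. $x$, almost surely,
$$D_{n_i}(x)\le Ca_i(x)\quad\text{for all large }i.\tag{16}$$

**Step 2: the runs.** For $M=1,2,\dots$ we choose a finite family $\mathcal I_M$ of integer intervals $I=(u,w]$. All intervals in all families will be pairwise disjoint, and will satisfy
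$$n_w\ge M,\qquad |I|\ge M^3\psi(n_w),\qquad \sigma_M:=\sum_{I\in\mathcal I_M}|I|\frac{n_u}{n_w}\ge1.\tag{17}$$

Choose $i_0$ beyond all previously selected intervals, with $n_{i_0}\ge M$. Put $\kappa=4bM^3$. Since (T) fails, Lemma 5 with $\varepsilon=1$ shows that $\sup_v\Delta_v(\kappa)=\infty$. Choose $v$ with $\Delta_v(\kappa)>bi_0+2b$. Necessarily $v\ge\kappa\ge4b$.

The terms of $\Delta_v(\kappa)$ with $t-v<bi_0$ contribute at most $bi_0$. Among the remaining indices $t$, we can therefore choose finitely many, all in one residue class modulo $v$, with
$$\sum N_{t-v}/N_t\ge2b/v.$$
For each chosen $t$, put $u=\lceil(t-v)/b\rceil\ge i_0$ and $w=\lfloor t/b\rfloor$. The intervals $(u,w]$ are disjoint, and
$$\frac{n_u}{n_w}\ge\frac{N_{t-v}}{N_t},\qquad w-u\ge\frac v{2b}\ge M^3\psi(N_t)\ge M^3\psi(n_w).$$
This proves (17).

Since $|I|n_u/n_w\le\sum_{i\in I}p_i$, (17) also gives $\sum_ip_i=\infty$. Hence $\prod_i(1-p_i)=0$, and $\mu$ has no atoms.

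**Step 3: the response.** Let $I=(u,w]\in\mathcal I_M$. Consider the cylinders of depth $w$ whose digits indexed by $I$ all vanish. Their total mass is $n_u/n_w$, and each has mass at least $1/n_w$. In each of them, choose a Borel subset of mass $1/(\sigma_Mn_w)$. Let $F_I$ be the union of these subsets, and put
$$f_I=Ma_w1_{F_I}.$$
Then $1\le f_I\le n_w^2$ on $F_I$, and $\int f_I\,d\mu=Mn_u/(\sigma_Mn_w)$. By (17),
$$\sum_I\int f_I\psi(\sqrt{f_I})\,d\mu\le\sum_M\frac M{\sigma_M}\sum_{I\in\mathcal I_M}\frac{n_u}{n_w}\frac{|I|}{M^3}=\sum_MM^{-2}<\infty.$$
In particular, almost every point belongs to only finitely many $F_I$. Let $f=\max_If_I$ at these points and $f=0$ elsewhere. Then $Y=f(X)$ satisfies $EY\psi(\sqrt Y)<\infty$.

**Step 4: independent blocks.** Let $i\in I=(u,w]\in\mathcal I_M$. Call $i$ *open at $x$* if digits $u+1,\dots,i$ of $x$ all vanish. The set of such $x$ has measure $n_u/n_i$. Put $\lambda_i=n_i/(\sigma_Mn_w)\le1$.

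If $i$ is open at $x$, then $J_i(x)$ contains exactly one of the cylinders used to define $F_I$. So $\mu(F_I\cap J_i(x))=1/(\sigma_Mn_w)$. The event
$$\mathcal E_i(x)=\{X_n\in F_I\cap J_i(x)\text{ for some }n_{i-1}<n\le n_i\}$$
therefore has probability at least $1-e^{-3\lambda_i/4}\ge3\lambda_i/8$. For fixed $x$ these events are independent, because they involve disjoint blocks of observations.

Put
$$\Lambda_I(x)=\sum_{i\in I}\lambda_i1\{i\text{ is open at }x\}.$$
Under $\mu$, the $\Lambda_I$ are independent, since they depend on disjoint sets of digits. They take values in $[0,4/3]$, and
$$\sum_{I\in\mathcal I_M}\int\Lambda_I\,d\mu=\sum_{I\in\mathcal I_M}\frac{|I|n_u}{\sigma_Mn_w}=1\quad\text{for every }M.$$
A sum of independent, uniformly bounded, nonnegative variables with infinite total mean diverges almost surely. Hence $\sum_I\Lambda_I(x)=\infty$ for $\mu$-a.e. $x$. For such $x$, the second Borel–Cantelli lemma shows that almost surely infinitely many $\mathcal E_i(x)$ occur.

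Every $y\in F_I\cap J_i(x)$ has zero digits in $(i,w]$, so $a_w(y)=a_i(x)$. Thus, almost surely on $\mathcal E_i(x)$, one of the first $n_i$ observations lies in $J_i(x)$ and has response at least $Ma_i(x)$. For large $i$, (15) and (16) then give
$$m_{n_i}(x)\ge\beta M/C.$$
Each $\mathcal I_M$ is finite, so this happens with arbitrarily large $M$. This proves (2). ∎

**End of the proof of Theorem 2.** By (R), $\psi(Y)\le C\psi(\sqrt Y)$. So Proposition 7 gives total failure whenever (T) fails. ∎

**End of the proof of Theorem 1.** Here (H) holds and $N_t\asymp2^{t/\gamma}$. Suppose that the lower limit in the theorem is 0, and put $\tilde\psi(y)=\psi(y^2)$. By monotonicity, $\liminf_T\tilde\psi(N_T)/\log T=0$.

For any $\kappa>0$, there are therefore arbitrarily large $T$ with
$$v:=\lceil\kappa\tilde\psi(N_T)\rceil\le\tfrac\gamma2\log_2T.$$
The pairs $(t-v,t)$ with $v\le t\le T$ contribute at least $c(T-v)T^{-1/2}$ to the series (T) for $\tilde\psi$. So that series diverges for every $\kappa$. Apply Proposition 7 to $\tilde\psi$, noting that $\tilde\psi(\sqrt Y)=\psi(Y)$. ∎

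## 6. Proof of Theorem 4

We use the following published results.

- **Bounded responses** [4]. If $Y$ is bounded, $h_n\to0$ and $nh_n^d\to\infty$, then $\int|m_n-m|\,d\mu\to0$ almost surely. This holds for regular kernels, which include ours.
- **Poincaré inequality** [10, Theorem 18.7]. For a square-integrable functional $F$ of a Poisson process with intensity $\nu$, $\operatorname{Var}F\le E\int(\nabla_yF)^2\nu(dy)$. Here $\nabla_yF$ is the change in $F$ when the point $y$ is added.
- **Harris inequality** [10, Theorem 20.4]. An increasing and a decreasing square-integrable Poisson functional have nonpositive covariance.

It suffices to prove that, with $C$ depending only on $K$ and $d$,
$$\limsup_n\int m_n^Z\,d\mu\le C\,EZ\quad\text{almost surely}.\tag{18}$$
Indeed, the bounded result gives $L^p(\mu)$ convergence for the response $Y1\{|Y|\le M\}$. For the remainder, use Jensen's inequality and (18) with $Z=|Y|^p1\{|Y|>M\}$. This yields $\limsup_n\|m_n-m\|_{L^p(\mu)}\le(C^{1/p}+1)(EZ)^{1/p}$, which tends to 0 as $M\to\infty$.

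**Step 1: removing the bandwidth.** Since $EZ<\infty$, we have $\max_{i\le n}Z_i=o(n)$ almost surely. So (4) remains true for large $k$ if $S_k$ is defined with the marks $Z_i\wedge2^k$. We use this definition from now on, and put
$$F_{k,l}=\int1_{A_{k,l}(x)}\,S_k(U_l(x))\,\mu(dx),\qquad F_k=\sum_{l\ge0}F_{k,l}.$$

Fix $R\ge1$ with $H(R)=0$. Let $2^k\le n<2^{k+1}$ with $k$ large, let $\rho h_n\le r\le Rh_n$, and let $l$ be the class of $B(x,r)$.

On $A_{k,l}(x)$, we use the bound $\bar Z_n(x,r)\le S_k(U_l(x))$. Off this event, $B(x,r)$ contains more than $2^{j-2}\ge n\mu(B(x,r))/16$ of the first $n$ observations, so
$$\bar Z_n(x,r)\le\frac{16\sum_{i\le n}Z_i1\{|X_i-x|\le Rh_n\}}{n\mu(B(x,\rho h_n))}.$$
By (3) and (G1),
$$\int m_n^Z\,d\mu\le\frac Cn\sum_{i\le n}Z_i+\frac{F_k}\beta.\tag{19}$$
The right side does not involve the bandwidth.

**Step 2: the mean of $F_k$.** By (G3), for every $u$,
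$$\mu\{x:u\in U_l(x)\}\le C2^{-l}.\tag{20}$$
The event $A_{k,l}(x)$ is decreasing and $S_k(U_l(x))$ is increasing. By the Harris inequality, (5) and (20), $EF_{k,l}\le C2^j\pi_jEZ$. Since $\sum_{j\in\mathbb Z}2^j\pi_j<\infty$, we obtain $EF_k\le C\,EZ$.

**Step 3: the variance of $F_k$.** Abbreviate $A=A_{k,l}(x)$, $U=U_l(x)$ and $S=S_k(U)$, and put $\omega(x)=E[(Z\wedge2^k)^21_U(X)]$.

Add a Poisson point with time at most $2^{k+2}$, position $u$ and truncated mark $z$. We need only consider $x$ with $V_l(x)\subset U_l(x)$, since otherwise no ball centred at $x$ has class $l$. Accordingly, restrict the integral defining $F_{k,l}$ to these $x$; Steps 1 and 2 remain valid. The integrand then changes only if $u\in U$. Since $1_A$ can only decrease, the change has absolute value at most $1_A(S+z)$. By Cauchy–Schwarz and (20),
$$(\nabla F_{k,l})^2\le C2^{-l}\int1_U(u)\,1_A\,(S^2+z^2)\,\mu(dx).$$
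Points with later times have no effect. The Poincaré and Harris inequalities give
$$\operatorname{Var}F_{k,l}\le C2^j\pi_j\int\big(\mu(U)\,ES^2+\omega(x)\big)\,\mu(dx).$$

For the compound Poisson variable $S$, Cauchy–Schwarz gives
$$ES^2\le2^{k+2}\big(1+2^{k+2}\mu(U)\big)\omega(x).$$
Also $\mu(U)\le2^{1-l}$, and (20) gives $\int\omega\,d\mu\le C2^jE\phi_k(Z)$. Therefore
$$\operatorname{Var}F_{k,l}\le C\,4^j(1+4^j)\pi_j\,E\phi_k(Z).$$
The square roots of the coefficients $4^j(1+4^j)\pi_j$ are summable over $j\in\mathbb Z$. By Minkowski's inequality, $\operatorname{Var}F_k\le C\,E\phi_k(Z)$.

By (7) with $\psi\equiv1$, these variances are summable in $k$. Hence $F_k-EF_k\to0$ almost surely. Together with (19), Step 2 and the ordinary strong law, this proves (18). ∎
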